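\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\bla}{\boldsymbol\lambda}

\title[Seiberg--Witten invariants as Ehrhart coefficients]
{Seiberg--Witten invariants of plumbed 3--manifolds as Ehrhart coefficients: a short proof}
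\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and N\'emethi showed that the Seiberg--Witten invariant of a negative definite
plumbed rational homology sphere can be read from a multivariable Ehrhart quasipolynomial.
We give a short proof, starting from the plumbing formulae for the torsion and the
Casson--Walker invariant. It includes a proof of N\'emethi's counting formula, on which the
original argument rests, and it uses neither lattice cohomology nor the Braun--N\'emethi
surgery formula. The Ehrhart coefficients are computed for any number of nodes, any first
homology group and every $spin^c$--structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $M$ be the 3--manifold obtained by plumbing spheres along a negative definite tree
$\Gamma$ with vertex set $\cV$, and put $H=H_1(M,\Z)$. In \cite{LN}, L\'aszl\'o and N\'emethi
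attach to $\Gamma$ a family of non--convex polytopes. They identify, up to explicit terms,
three numbers: the Seiberg--Witten invariant $\sw$ of $M$, the periodic constant of the zeta
function of $\Gamma$, and a coefficient of the Ehrhart quasipolynomial of these polytopes.
The purpose of this note is to prove this theorem by a short argument.

We quote two results. The first is Nicolaescu's expression of $\sw$ by the
Reidemeister--Turaev torsion and the Casson--Walker invariant \cite{Nic}, with the plumbing
formulae for these invariants \cite{NN1}. The second is the piecewise quasipolynomiality of
vector partition functions \cite{St,SzV}, which serves only to show that the Ehrhart
quasipolynomial exists. The original proof depends on both of them as well.

\subsection{}
We describe the statements; the notation is explained in Section \ref{s:2}. Expand the zeta
function $\prod_v(1-\bt^{E_v^*})^{\delta_v-2}$ as $Z(\bt)=\sum p_{l'}\bt^{l'}$.
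N\'emethi's counting formula \cite[Theorem A]{N} says that
\begin{equation}\label{eq:intro}
\sum_{l\in L,\ l\not\geq0}p_{x+l}=-\frac{(K+2x)^2+|\cV|}{8}-\sw_{-[x]*\sigma_{can}}(M)
\end{equation}
for $x\in L'$ deep in the Lipman cone (Theorem \ref{th:count}).

If only the denominator of $Z$ is kept, the left hand side counts lattice points in a
polytope. Take its Ehrhart quasipolynomial in a chamber overlapping the Lipman cone, and
restrict it to $\sum_n\lambda_nE_n^*$, where $n$ runs over the nodes. The main theorem
(Theorem \ref{th:main}) computes the coefficient of $\prod_n\lambda_n^{\delta_n-2}$ in terms
of $\sw$, together with the coefficients of all multiples of this monomial. In \cite{LN} this
is done for $H=0$ in \S8.2, and equivariantly in \S6.5 for graphs with a single node whose
class in $H$ is trivial. We need no assumption on $H$.

\subsection{}
Most of the difficulty lies in (\ref{eq:intro}), which \cite{LN} takes from \cite{N}. There
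the quadratic behaviour is proved by writing $Z$ as a weighted count of cubes and passing to
lattice cohomology. The free term is then identified with $\sw$ through the surgery formula
of Braun and N\'emethi \cite{BN}, whose main part is an additivity theorem for the torsion.
To this, \cite{LN} adds an equivariant Ehrhart theory, a reduction to the node variables, and
a comparison of coefficients by binomial identities.

Later, L\'aszl\'o and Szil\'agyi \cite{LSz} obtained the quasipolynomiality and the recursion
of the counting function from Jeffrey--Kirwan residues. L\'aszl\'o, Nagy and N\'emethi proved
more general surgery formulae \cite{LNN1}, and other lattice point expressions for $\sw$
\cite{LNN2}. These works quote the identification of the free term from \cite{N}.

\subsection{}
Our proof has three steps.
\begin{enumerate}
\item A degree estimate for one--variable series shows that the two sides of
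(\ref{eq:intro}) have the same increments (Lemma \ref{lem:wall}). Hence (\ref{eq:intro})
holds with some function $\fs$ on $H$ in place of $\sw$.
\item A single Laurent expansion (Lemma \ref{lem:laurent}) gives every Fourier coefficient of
$\fs$. At a non--trivial character the answer is the plumbing formula for the torsion itself,
so the torsions of different manifolds are never compared. At the trivial character it is the
Casson--Walker invariant.
\item The Ehrhart coefficients are found by inverting a difference operator on a quadratic
polynomial.
\end{enumerate}

Several ingredients are borrowed. The removal of an end vertex in Lemma \ref{lem:end} is
N\'emethi's \cite[\S3.2]{N}; see \cite{LSz,LNN1} for more general versions. The shifted cone
$\Omega$ used below occurs in \cite{LSz}. Laurent expansions of one--variable reductions of
$Z$ were related to $\sw$ in \cite{NN2,BN}, and the recursion for the Casson--Walker formula
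in \ref{ss:proof} is from \cite[\S5]{BN}. The polytopes and the difference equation
(\ref{eq:diff}) are from \cite{LN}, and its inversion is the usual Euler--Maclaurin device.
All of these are proved here in the form in which they are used. What is new, to our
knowledge, is the argument for step (1), the averaging in step (2) that replaces the
additivity of the torsion, and the treatment of general $H$ in step (3).

\subsection{}
The remaining sections are as follows.

2. \ Plumbing graphs. The topological input

3. \ The counting function across a wall

4. \ The free term of the counting function

5. \ The Seiberg--Witten invariant as an Ehrhart coefficient

\section{Plumbing graphs. The topological input}\label{s:2}

\subsection{The lattices}
Let $L=\bigoplus_{v\in\cV}\Z E_v$ be the negative definite intersection lattice of $\Gamma$.
Thus $E_v^2=-b_v$, and for $v\neq w$ the product $(E_v,E_w)$ is $1$ if the vertices are
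adjacent ($v\sim w$) and $0$ otherwise. The valency of $v$ is $\delta_v$. The dual lattice
$L'$ has the basis $E_v^*$, where $(E_v^*,E_v)=-1$ and $(E_v^*,E_w)=0$ for $w\neq v$. We have
$H=L'/L$, and $[x]$ is the class of $x$. Functions on $H$ are also viewed as functions on $L'$.

We write $x\in L\otimes\R$ in both bases, $x=\sum_vx_vE_v=\sum_va_v(x)E_v^*$, so that
\[
a_v(x)=-(x,E_v)=b_vx_v-\sum_{w\sim v}x_w .
\]
By $x\geq y$ we mean $x_v\geq y_v$ for all $v$. The \emph{Lipman cone} is
$\cS=\{x: a_v(x)\geq0\text{ for all }v\}$. The numbers $J_{vw}=-(E_v^*,E_w^*)$ are the
coordinates of the $E_v^*$. They are positive, as $\Gamma$ is connected and negative definite.
Therefore, for every $y$,
\begin{equation}\label{eq:finite}
\{l'\in\cS\cap L':\ l'\not\geq y\}\quad\text{is finite.}
\end{equation}
Let $\square=\sum_v[0,1)E_v$. For $y\in L\otimes\R$ and $h\in H$, let $\lceil y\rceil_h$ be
the unique element of class $h$ in $y+\square$. It is the smallest element of class $h$ which
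is $\geq y$. Put $r_h=\lceil0\rceil_h$.

The canonical class $K$ is defined by $a_v(K)=2-b_v$. With $E=\sum_vE_v$ this reads
\begin{equation}\label{eq:K}
K=-E-\sum_v(\delta_v-2)E_v^* .
\end{equation}
We set
\begin{equation}\label{eq:W}
W(x)=-\frac{(K+2x)^2+|\cV|}{8},\qquad\text{so}\qquad W(x+E_v)-W(x)=a_v(x)+1 .
\end{equation}

\subsection{The Seiberg--Witten invariant}
The $spin^c$--structures of $M$ form an $H$--torsor, with action $*$. The structure
$\sigma_{can}$ is the restriction of the one on the plumbed 4--manifold with first Chern
class $-K$. For a character $\rho$ of $H$ and a vertex $u$ put
\[
Z_{\rho,u}(t)=\prod_v\big(1-\rho(E_v^*)\,t^{J_{uv}}\big)^{\delta_v-2}\qquad(0<t<1).
\]

\begin{theorem}[{\cite[Theorem 2.4]{Nic}, \cite[\S5]{NN1}}]\label{th:input}
Set $\Lambda=\sum_v\big(3-b_v+(\delta_v-2)J_{vv}\big)$. For $\rho\neq1$ set
$T(\rho)=\lim_{t\to1}Z_{\rho,u}(t)$, where $u$ is any vertex with $\rho(E_u^*)\neq1$. Then
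\[
\sw_{-h*\sigma_{can}}(M)=-\frac{\Lambda}{24}-\frac1{|H|}\sum_{\rho\neq1}\rho(h)^{-1}\,T(\rho).
\]
\end{theorem}

Here $T$ is the Fourier transform of the torsion, and $-|H|\Lambda/24$ is the Casson--Walker
invariant $\lambda(M)$ by a formula of Ratiu, see \cite[5.3]{NN1}. The sign of $\sw$ is that
of \cite{BN,N,LN}. These formulae are collected in \cite[3.2, 3.4]{BN}, where the dual basis
is the negative of ours.

\subsection{The series $Z$ and its counting function}
Write $[z^a]f$ for the coefficient of $z^a$ in the expansion of $f$ at $z=0$. The coefficients
of $Z(\bt)$ are
\begin{equation}\label{eq:p}
p_{l'}=\prod_v\,[z^{a_v(l')}]\,(1-z)^{\delta_v-2}\qquad(l'\in L').
\end{equation}
They vanish outside $\cS$, so by (\ref{eq:finite}) we may define
\[
Q_h(y)=\sum_{[l']=h,\ l'\not\geq y}p_{l'}\quad(y\in L\otimes\R),\qquad
Q(x)=Q_{[x]}(x)\quad(x\in L').
\]
Clearly $Q_h(y)=Q(\lceil y\rceil_h)$. Consider the following translate of the interior of $\cS$:
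\[
\Omega=\{y\in L\otimes\R:\ a_v(y)>\delta_v-2\text{ for all }v\}.
\]
Sections \ref{s:3} and \ref{s:4} prove the counting formula in the following form.

\begin{theorem}\label{th:count}
For all $h\in H$ and $y\in\Omega$,
\[
Q_h(y)=W(\lceil y\rceil_h)-\sw_{-h*\sigma_{can}}(M).
\]
\end{theorem}

This contains (\ref{eq:intro}) in the range $a_v(x)\geq b_v-1$ of \cite{N}. Indeed, in that
range $x-E\in\Omega$, and we may take $y=x-(1-\eta)E$ with $\eta>0$ small.

It also shows that for $l\in L\cap\Omega$ the function $Q_h(l)$ is the polynomial
$W(l+r_h)-\sw_{-h*\sigma_{can}}(M)$. The value of this polynomial at $l=0$ is by definition
the \emph{periodic constant} of $Z$ in the cone $\cS$. Thus
\begin{equation}\label{eq:pc}
\mathrm{pc}_h^{\cS}(Z)=-\frac{(K+2r_h)^2+|\cV|}{8}-\sw_{-h*\sigma_{can}}(M),
\end{equation}
as in \cite[Corollary 5.2.1]{LN}.

\section{The counting function across a wall}\label{s:3}

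\subsection{The jump}
Fix $h\in H$. The function $Q_h$ can jump only on the \emph{walls} $y_v\in(r_h)_v+\Z$.

\begin{lemma}\label{lem:wall}
Let $y\in\Omega$ and $x=\lceil y\rceil_h$. If $x_v=y_v$, then
\[
Q(x+E_v)-Q(x)=a_v(x)+1.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=x-y\in\square$ and $X_w=\epsilon_w+\Z_{\geq0}$. The left hand side is the sum
of $p_{y+\xi}$ over all $\xi$ with $\xi_v=0$ and $\xi_w\in X_w$ for $w\ne v$. We root $\Gamma$
at $v$ and sum branch by branch. The letter $c$ runs over the children of the vertex under
consideration.

Let $w\neq v$. Fix the value $\alpha$ of $\xi$ at the parent of $w$, and the value $\beta$ at
$w$. Multiply the factors of $p_{y+\xi}$ in (\ref{eq:p}) which belong to $w$ and its
descendants, and sum over the values of $\xi$ at the descendants. Call the result
$F_w(\alpha,\beta)$. The sum is finite, because a non--zero factor at a vertex bounds the
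values of $\xi$ at its children. Put
\[
D_w^\alpha(z)=(1-z)\sum_{\beta\in X_w}F_w(\alpha,\beta)\,z^\beta .
\]
The vertex $w$ has $\delta_w-1$ children, and $a_w(y+\xi)=N-\sum_c\xi_c$, where
$N=a_w(y)+b_w\beta-\alpha$. Therefore
\begin{equation}\label{eq:rec}
F_w(\alpha,\beta)=[z^N]\ \frac1{1-z}\prod_cD_c^\beta(z).
\end{equation}
All exponents here lie in $N+\Z$, since $a_w(y+\xi)$ is an integer.

Define $\mu_w$ recursively by $1/\mu_w=b_w-\sum_c\mu_c$. The numbers $1/\mu_w$ are the pivots
in the Gaussian elimination of the positive definite form $-(\,,\,)$ from the leaves towards
the root, so they are positive. We claim that
\begin{equation}\label{eq:claim}
F_w(\alpha,\beta)=1\quad\text{whenever}\quad\beta\geq\mu_w\alpha .
\end{equation}
Assume this for the children of $w$, if there are any. Since $\mu_c\beta\geq0$, the set $X_c$
has an element $\gamma_c$ in $[\mu_c\beta,\mu_c\beta+1)$, and
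\[
D_c^\beta(z)=z^{\gamma_c}+(1-z)\sum_{\gamma\in X_c,\ \gamma<\gamma_c}F_c(\beta,\gamma)z^\gamma .
\]
So $\prod_cD_c^\beta$ is a finite sum with value $1$ at $z=1$, and its exponents are at most
\[
\sum_c(\mu_c\beta+1)=b_w\beta-\frac{\beta}{\mu_w}+\delta_w-1
\ \leq\ b_w\beta-\alpha+\delta_w-1\ <\ N+1 .
\]
The last inequality holds because $y\in\Omega$. Hence the exponents are at most $N$, and
(\ref{eq:rec}) is the sum of all coefficients of the product, which is $1$. This proves
(\ref{eq:claim}).

At the root we have $\xi_v=0$, and (\ref{eq:claim}) gives $D_c^0(z)=z^{\epsilon_c}$ for each of
its $\delta_v$ children. As in (\ref{eq:rec}), the whole sum is
\[
[z^{a_v(y)}]\ (1-z)^{-2}\prod_cz^{\epsilon_c}=[z^{a_v(x)}]\,(1-z)^{-2}.
\]
This equals $a_v(x)+1$, because $a_v(x)=a_v(y)-\sum_c\epsilon_c>-2$.
\end{proof}

\subsection{The quadratic behaviour}

\begin{corollary}\label{cor:s}
There is a function $\fs$ on $H$ such that $Q_h(y)=W(\lceil y\rceil_h)-\fs(h)$ for all
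$h\in H$ and $y\in\Omega$.
\end{corollary}

\begin{proof}
The difference $Q_h(y)-W(\lceil y\rceil_h)$ is constant on each cube $x-\square$ with $[x]=h$.
Since $\Omega$ is open and convex, any two cubes which meet $\Omega$ are joined by a segment in
$\Omega$ that crosses the walls one at a time. At a crossing point $y$ the segment passes
between the cubes of $x=\lceil y\rceil_h$ and $x+E_v$, where $x_v=y_v$. By Lemma
\ref{lem:wall} and (\ref{eq:W}), the difference does not change there.
\end{proof}

\section{The free term of the counting function}\label{s:4}

\subsection{Removing an end}
Fix a vertex $u$ with $\delta_u\leq1$, and let $w$ be its neighbour, if it has one. Objects
attached to the tree $\Gamma\setminus u$ carry a bar. If this tree is empty, then $\bar L$,
$\bar H$, $\bar Q$, $\bar W$, $\bar\fs$ and $\bar\Lambda$ are zero, and terms involving $w$
are omitted.

The orthogonal complement of $\bar L\subset L$ is spanned by $E_u^*$. So the orthogonal
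projection $\bar x$ of $x$ to $\bar L\otimes\R$ satisfies
\begin{equation}\label{eq:pyth}
-x^2=-\bar x^2+x_u^2/J_{uu},\qquad a_v(\bar x)=a_v(x)\quad(v\neq u).
\end{equation}
The projection maps $L'$ onto $\bar L'$ with kernel $\Z E_u^*$. It sends $K$ and $E_v^*$
($v\neq u$) to the corresponding elements for $\Gamma\setminus u$, and it sends $E_u$ to
$-\bar E_w^*$. For $x\in L'$ put
\[
q(x)=\sum_{l\in L,\ l_u<0}p_{x+l},\qquad\theta(x)=x_u+K_u/2 .
\]

\begin{lemma}\label{lem:end}
There is a constant $r$ such that for all $x\in L'$ with $x_u\geq r$
\[
q(x)=\frac{\theta(x)^2}{2J_{uu}}+\bar\fs(\bar x)-\fs(x)-\frac18 .
\]
\end{lemma}

\begin{proof}
Both sides are invariant under $\bar L$. The group $L'/(\bar L+\Z E_u^*)=\bar H$ is finite, and
each of its elements has a representative in $\Omega$. It is therefore enough to treat
$x\in\Omega$ with $\bar x$ fixed and $a_u(x)$ large. Then $\bar x\in\bar\Omega$, and by
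Corollary \ref{cor:s} and (\ref{eq:pyth}) the right hand side is $Q(x)-\bar Q(\bar x)$. For
$\Gamma=\{u\}$ we have $q=Q$ and are done. Otherwise we must show that
\[
Q(x)-q(x)=\sum_{l\in\bar L,\ l\not\geq0}\ \sum_{j\geq0}p_{x+l+jE_u}
\qquad\text{equals}\qquad
\sum_{l\in\bar L,\ l\not\geq0}\bar p_{\bar x+l}.
\]
If $\bar x+l\notin\bar\cS$, then for some $v\neq u$ we have $a_v(x+l+jE_u)<0$ for all $j\geq0$,
and $l$ contributes to neither side. By (\ref{eq:finite}) the remaining $l$ form a finite set,
which depends only on $\bar x$. As $a_u(x)$ is large, they satisfy $a_u(x+l)\geq0$. So in
(\ref{eq:p}) the factor at $u$ is $1$, while the factor at $w$ has one more power of $1-z$
than it has for $\Gamma\setminus u$. This gives
\[
p_{x+l+jE_u}=\bar p_{\bar x+l-j\bar E_w^*}-\bar p_{\bar x+l-(j+1)\bar E_w^*},
\]
and the sum over $j$ telescopes to $\bar p_{\bar x+l}$.
\end{proof}

\subsection{A Laurent expansion}
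The functions $x_u$, $q$, $\fs$, $\bar\fs$ and the characters $\rho$ of $H$ are defined on the
group $G=L'/\bar L$. The last three descend to the finite group $G/\Z dE_u$, where $d=|\bar H|$.
We write $\langle\phi\rangle$ for the mean of a function $\phi$ on this finite group. If $\phi$
comes from $H$ or from $\bar H$, this is its mean there.

\begin{lemma}\label{lem:laurent}
For every character $\rho$ of $H$, as $\tau\to0^+$,
\[
\frac{e^{-\tau K_u/2}}{e^\tau-1}\,Z_{\rho,u}(e^{-\tau})=
\frac{|H|\,\langle\rho\rangle}{J_{uu}\,\tau^3}
+\frac{|H|\,\big\langle\rho\cdot(\bar\fs-\fs-\frac18)\big\rangle}{\tau}+O(1).
\]
\end{lemma}

\begin{proof}
The coefficient $p_{l'}$ occurs in $q(x)$ exactly when $x=l'+jE_u$ in $G$ for some $j\geq1$.
Hence the left hand side is the absolutely convergent sum
$\sum_{x\in G}q(x)\rho(x)e^{-\tau\theta(x)}$.

Since $G/\Z E_u=H$, each strip $a\leq x_u<a+1$ contains exactly $|H|$ elements of $G$. Also
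$q(x)=0$ for $x_u<0$. So the terms with $x_u<r$ contribute $O(1)$. For any function $\phi$ on
$G/\Z dE_u$,
\[
\sum_{x_u\geq r}\phi(x)e^{-\tau\theta(x)}
=\frac1{1-e^{-d\tau}}\sum_{r\leq x_u<r+d}\phi(x)e^{-\tau\theta(x)}
=\frac{|H|\langle\phi\rangle}{\tau}+f(\tau),
\]
with $f$ holomorphic at $0$. Differentiating twice inserts the factor $\theta(x)^2$ on the left
and turns the polar part into $2|H|\langle\phi\rangle/\tau^3$. Now apply Lemma \ref{lem:end}.
\end{proof}

\subsection{Proof of Theorem \ref{th:count}}\label{ss:proof}
By Fourier inversion, $\fs(h)=\sum_\rho\rho(h)^{-1}\langle\rho\,\fs\rangle$. In view of
Corollary \ref{cor:s} and Theorem \ref{th:input}, we have to show that
\[
|H|\langle\rho\,\fs\rangle=-T(\rho)\quad(\rho\neq1),\qquad\qquad24\langle\fs\rangle=-\Lambda .
\]

\emph{Non--trivial characters.} Root the tree anywhere. Among the vertices with
$\rho(E_u^*)\neq1$, choose $u$ farthest from the root. If $u$ had a child $c$, then applying
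$\rho$ to $E_c=b_cE_c^*-\sum_{v\sim c}E_v^*$ would give $\rho(E_u^*)=1$. So $\delta_u\leq1$, and
Lemma \ref{lem:laurent} applies to $u$.

Translation by $E_u^*$ preserves $\bar\fs$ and multiplies $\rho$ by $\rho(E_u^*)\neq1$. Hence
$\langle\rho\rangle=\langle\rho\,\bar\fs\rangle=0$. Multiplying the expansion by $\tau$ and
letting $\tau\to0$ gives $T(\rho)=-|H|\langle\rho\,\fs\rangle$.

\emph{The trivial character.} Take any $u$ with $\delta_u\leq1$. By (\ref{eq:K}) we have
$-K_u=1+\sum_v(\delta_v-2)J_{uv}$, and $\sum_v(\delta_v-2)=-2$ since $\Gamma$ is a tree. So for
$\rho=1$ the left hand side in Lemma \ref{lem:laurent} is
\[
\frac{\prod_v\big(2\sinh(J_{uv}\tau/2)\big)^{\delta_v-2}}{2\sinh(\tau/2)}
=\frac{\mathrm{const}}{\tau^3}\Big(1+\frac{B}{24}\tau^2+O(\tau^4)\Big),
\]
where $B=\sum_v(\delta_v-2)J_{uv}^2-1$. Taking the ratio of the two polar coefficients, we get
\[
24\langle\bar\fs\rangle-24\langle\fs\rangle=3+B/J_{uu}.
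\]
On the other hand, (\ref{eq:pyth}) applied to $E_v^*$ and to $E_u$ gives
$J_{vv}-\bar J_{vv}=J_{uv}^2/J_{uu}$ (with $\bar J_{uu}=0$) and $b_u-\bar J_{ww}=1/J_{uu}$.
Removing $u$ lowers the valency of $w$ by one, so
\[
\Lambda-\bar\Lambda=3-b_u+\bar J_{ww}+\sum_v(\delta_v-2)(J_{vv}-\bar J_{vv})=3+B/J_{uu}.
\]
Thus $24\langle\fs\rangle+\Lambda$ does not change when $u$ is removed. It vanishes for the
empty graph, hence for every $\Gamma$. \qed

\section{The Seiberg--Witten invariant as an Ehrhart coefficient}\label{s:5}

\subsection{The polytopes and their chambers}
Let $\cE$ be the set of ends ($\delta_u=1$) and $\cN$ the set of nodes ($\delta_n\geq3$). As in
\cite[\S8]{LN} we assume $\cN\neq\emptyset$. (Otherwise $Z$ has numerator $1$, and Theorem
\ref{th:count} is itself the lattice point formula.) For $\nu\in\R^{\cE}$ put
$A\nu=\sum_{u\in\cE}\nu_uE_u^*$. The semi--open polytope of \cite{LN} and its equivariant
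lattice point count are
\begin{gather*}
P^{(y)}=\{\nu\in\R_{\geq0}^{\cE}:A\nu\not\geq y\}
=\bigcup_{v\in\cV}\{\nu\in\R_{\geq0}^{\cE}:(A\nu)_v<y_v\},\\
\cL_h(y)=\#\{\nu\in P^{(y)}\cap\Z^{\cE}:[A\nu]=h\}.
\end{gather*}
As before, we set $\cL(x)=\cL_{[x]}(x)$ for $x\in L'$, so that $\cL_h(y)=\cL(\lceil y\rceil_h)$.

A \emph{quasipolynomial} on a lattice is a function which is polynomial on each coset of some
sublattice of finite index. It is determined by its values on any translate of an open cone.
Given a finite spanning list of lattice vectors, a \emph{basic cone} is a cone generated by a
vector space basis taken from the list. A \emph{chamber} is the closure of a connected component
of the complement of the boundaries of all basic cones. We use the following classical fact
(\cite{St}, \cite[Theorem 0.2]{SzV}): \emph{if the list lies in an open half--space, then the
number of ways to write a lattice vector as a non--negative integral combination of the list is
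given by a quasipolynomial on each chamber.}

The chambers of \cite{LN} are those of the list $\{E_u^*\}_{u\in\cE}\cup\{-E_v\}_{v\in\cV}$.

\begin{lemma}\label{lem:exist}
On each of these chambers $\cC$, the function $\cL$ agrees with a quasipolynomial $\cL^{\cC}$
on $L'$.
\end{lemma}

\begin{proof}
The list $(E_u^*,1)$, $(-E_v,0)$, $(0,1)$ in $L'\oplus\Z$ lies in an open half--space. Its
partition function $\Phi(x,N)$ counts the $\nu\in\Z_{\geq0}^{\cE}$ with $[A\nu]=[x]$,
$A\nu\geq x$ and $\sum\nu_u\leq N$. So if $[x]=[x']$, then for all large $N$
\begin{equation}\label{eq:compl}
\cL(x)+\Phi(x,N)=\cL(x')+\Phi(x',N).
\end{equation}
Consider a basic cone of this list which contains $(0,1)$. If $(0,1)$ is not a generator, it is
an interior point, since its expression must involve some $(E_u^*,1)$ and then every
$(-E_v,0)$. If it is a generator, then near $(0,1)$ the cone is the preimage of a basic cone of
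the original list. Hence, for a large constant $c$, the set $\{(x,N):x\in\cC,\ N>c\|x\|\}$ lies
in one chamber, where $\Phi$ is a quasipolynomial $\widetilde\Phi$.

For $x,x'\in\cC$, (\ref{eq:compl}) thus holds with $\widetilde\Phi$ for large $N$, hence for
all $N$. So on $\cC$ the function $\cL(x)+\widetilde\Phi(x,0)$ depends only on $[x]$.
\end{proof}

\subsection{The coefficients}
Fix $h\in H$ and a chamber $\cC$ such that $\cC\cap\cS$ has non--empty interior. For
$\bla\in\Z^{\cN}$ write $l=\sum_{n\in\cN}\lambda_nE_n^*$. The number of lattice points of class
$h+[l]$ in $P^{(l)}$ is $\cL(r_h+l)$. The corresponding Ehrhart quasipolynomial of the chamber
is
\[
\widehat\cL_h^{\,\cC}(\bla):=\cL^{\cC}(r_h+l)
=\sum_{\bj\in\Z_{\geq0}^{\cN}}\ha_{\bj}(\bla)\,\frac{\bla^{\bj}}{\bj!}
=\sum_\zeta\zeta^{\bla}R_\zeta(\bla).
\]
We use multi--index notation. The $\ha_{\bj}$ are periodic functions. The last sum is their
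Fourier expansion: $\zeta=(\zeta_n)_{n\in\cN}$ runs over finitely many tuples of roots of unity,
and the polynomials $R_\zeta$ are uniquely determined.

Put $k_n=\delta_n-2$ and $\bk=(k_n)_{n\in\cN}$, and let $\one_n$ be the unit vectors of
$\Z^{\cN}$. Let $H_{\cN}\subset H$ be the subgroup generated by the classes $[E_n^*]$ of the
nodes. Let $\sw_h^{\cN}$ be the mean of $\sw_{-g*\sigma_{can}}(M)$ over $g\in h+H_{\cN}$. In
particular $\sw_h^{\cN}=\sw_{-h*\sigma_{can}}(M)$ if $H_{\cN}=0$.

\begin{theorem}\label{th:main}
(a) The coefficients $\ha_{\bj}$ with $\bj\geq\bk$ are constant and independent of $\cC$. For
$n,m\in\cN$, possibly equal,
\begin{align*}
\ha_{\bk+\one_n+\one_m}&=J_{nm},\\
\ha_{\bk+\one_n}&=-\frac12(K+2r_h,E_n^*)+\frac12\sum_mk_mJ_{nm},\\
\ha_{\bk}&=-\frac{(K+2r_h)^2+|\cV|}{8}-\sw_h^{\cN}-\sum_n\frac{k_n(K+2r_h,E_n^*)}4\\
&\qquad+\sum_n\frac{k_n(3k_n-1)J_{nn}}{24}+\sum_{n\neq m}\frac{k_nk_mJ_{nm}}8 .
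\end{align*}
The sums run over nodes, the last one over ordered pairs. All other $\ha_{\bj}$ with
$\bj\geq\bk$ vanish.

(b) For $\zeta\neq1$, let $\mathfrak c_\zeta$ be the coefficient of
$\prod_{n:\,\zeta_n=1}\lambda_n^{k_n}/k_n!$ in $R_\zeta$. It is independent of $\cC$, and
\[
\sw_{-h*\sigma_{can}}(M)=\sw_h^{\cN}
-\sum_{\zeta\neq1}\mathfrak c_\zeta\prod_{n:\,\zeta_n\neq1}(1-\zeta_n^{-1})^{k_n}.
\]
\end{theorem}

For $H=0$, part (a) is the theorem of \cite[\S8.2]{LN}: the first two terms of $\ha_{\bk}$ form
the periodic constant (\ref{eq:pc}), and $3k_n-1=3\delta_n-7$. For general $H$, the two parts
together express every Seiberg--Witten invariant of $M$ by Ehrhart coefficients.

\begin{proof}
Let $\nabla_nf(x)=f(x)-f(x-E_n^*)$. The series $Z$ is the product of
$\prod_n(1-\bt^{E_n^*})^{k_n}$ and $\sum_{\nu\in\Z_{\geq0}^{\cE}}\bt^{A\nu}$. Hence
$Q=\prod_n\nabla_n^{k_n}\cL$. By Theorem \ref{th:count} and Lemma \ref{lem:exist},
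\begin{equation}\label{eq:diff}
\prod_n\nabla_n^{k_n}\cL^{\cC}(x)=W(x)-\sw_{-[x]*\sigma_{can}}(M)
\end{equation}
on a translate of an open convex cone contained in $\cC\cap\cS$. Both sides are
quasipolynomials, so (\ref{eq:diff}) holds on all of $L'$.

Put $x=r_h+l$, and expand the periodic function $\sw_{-[x]*\sigma_{can}}(M)$ of $\bla$ as
$\sum_\zeta s_\zeta\zeta^{\bla}$. Its mean is $s_1=\sw_h^{\cN}$. With
$\partial_n=\partial/\partial\lambda_n$, the equation (\ref{eq:diff}) splits into the polynomial
identities
\[
\prod_n(1-\zeta_n^{-1}e^{-\partial_n})^{k_n}R_\zeta=
\begin{cases}W(r_h+l)-s_1&\text{if }\zeta=1,\\-s_\zeta&\text{if }\zeta\neq1.\end{cases}
\]
A power series in the $\partial_n$ with non--zero constant term acts invertibly on polynomials.
The factors with $\zeta_n\neq1$ are of this kind. The others are powers of
\[
1-e^{-\partial_n}=\partial_n\cdot e^{-\partial_n/2}
\big(1+\partial_n^2/24+O(\partial_n^4)\big).
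\]

Let $\zeta\neq1$. Inverting the invertible factors, we get
\[
\Big(\prod_{\zeta_n=1}\partial_n^{k_n}\Big)R_\zeta
=-s_\zeta\prod_{\zeta_n\neq1}(1-\zeta_n^{-1})^{-k_n}.
\]
This constant is $\mathfrak c_\zeta$. Since $\sum_\zeta s_\zeta=\sw_{-h*\sigma_{can}}(M)$, part
(b) follows. Differentiating further gives $\partial^{\bk}R_\zeta=0$, as every $k_n\geq1$. So
only $R_1$ contributes to the $\ha_{\bj}$ with $\bj\geq\bk$, and these are constant.

Let $\zeta=1$. The polynomial $W(r_h+l)$ is quadratic with $\partial_n^2W=J_{nn}$, and
$e^{k_n\partial_n/2}$ shifts $\lambda_n$ by $k_n/2$. The same inversion therefore gives
\[
\sum_{\bj\geq0}\ha_{\bk+\bj}\frac{\bla^{\bj}}{\bj!}=\partial^{\bk}R_1
=W\Big(r_h+\sum_n\big(\lambda_n+\tfrac{k_n}2\big)E_n^*\Big)
-\sum_n\frac{k_nJ_{nn}}{24}-\sw_h^{\cN}.
\]
Expanding by $W(r_h+y)=W(r_h)-(K+2r_h,y)/2-y^2/2$ gives (a).
\end{proof}

\begin{remark}
(1) By (\ref{eq:diff}), the function $Q$ is given by the right hand side of (\ref{eq:intro}) on
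a translate of the whole chamber $\cC$. So the periodic constant of $Z$ in $\cC$ is also given
by (\ref{eq:pc}).

(2) For $l=\sum_n\lambda_nE_n^*$, the polytope $P^{(l)}$ is the union of the simplices of the
nodes alone \cite[\S5.4]{LN}. We did not need this, but it has a short proof. For $\nu\geq0$,
the vector $z=A\nu-l$ has $a_v(z)\geq0$ for $v\notin\cN$. Suppose that $z_n\geq0$ for all nodes,
and write $z=z^+-z^-$ with $z^\pm\geq0$ of disjoint supports. Then
$0\geq(z,z^-)\geq-(z^-)^2$. Hence $z^-=0$, that is, $\nu\notin P^{(l)}$.
\end{remark}

\begin{example}
Let $\Gamma$ be the $D_4$ graph, with node $n$. Then $K=0$, $H=(\Z/2)^2$, $H_{\cN}=0$ and
$J_{nn}=2$. The polytope is $\{\nu\geq0:\nu_1+\nu_2+\nu_3<2\lambda_n\}$, and its points of class
$0$ are those whose coordinates all have the same parity. Their number is
\[
\binom{\lambda_n+2}3+\binom{\lambda_n+1}3
=2\,\frac{\lambda_n^3}{3!}+\frac{\lambda_n^2}{2!}+\frac{\lambda_n}6 .
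\]
Theorem \ref{th:main} gives the coefficients $2$, $1$ and
$-\frac12-\sw_{\sigma_{can}}(M)+\frac16$. Hence $\sw_{\sigma_{can}}(M)=-\frac12$. This agrees
with Theorem \ref{th:input}, where $\Lambda=3$ and $T(\rho)=\frac12$ for the three non--trivial
characters.
\end{example}

\end{document}
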